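\documentclass[12pt,a4paper]{amsart}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheoremstyle{thmbreak}{9pt}{9pt}{\itshape}{}{\bfseries}{.}{\newline}{}
\newtheoremstyle{defbreak}{9pt}{9pt}{\normalfont}{}{\bfseries}{.}{\newline}{}
\swapnumbers
\theoremstyle{thmbreak}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{defbreak}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\phi}{\varphi}

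\begin{document}
\title[Quasiconformal rigidity of Julia sets]{Hyperbolic entire functions and the quasiconformal rigidity of their Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30C62, 30D05, 37F15, 37F31}

\begin{abstract}
All hyperbolic transcendental entire functions of finite order with connected Fatou set have the same Julia set, up to a homeomorphism of the plane. We show that the quasiconformal geometry of the Julia set, in contrast, remembers the function. If a quasiconformal map of the plane takes the Julia set of one hyperbolic function of finite order onto that of another, then it preserves rays and escaping sets, and the two functions are quasiconformally equivalent near infinity.

When the Fatou sets are connected, it follows that the Julia sets are quasiconformally equivalent only if the functions are quasiconformally conjugate on them. When the Fatou components are bounded, every such map satisfies a functional equation, and is affine on the Julia set if the functions are postsingularly finite. Finally, the quasiconformal type of the Julia set is a complete invariant of hyperbolic components in the exponential family.
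\end{abstract}
\maketitle

\section{Introduction}

A recurring question in conformal dynamics is how much of a system can be recovered from the shape of its Julia set or limit set. For hyperbolic systems, ``shape'' should be understood up to quasiconformal maps, since this is how the set changes under a perturbation.

For rational maps the answer varies. Bonk, Lyubich and Merenkov \cite{BLM} proved that a quasisymmetry between Sierpi\'nski carpet Julia sets of postcritically finite maps is a M\"obius transformation; see also \cite{QYZ}, and compare \cite{HP,LP}. At the other extreme, many different systems have quasiconformally equivalent Julia sets of basilica type \cite{LMM}.

In this article we study the question for transcendental entire functions. We write $F(f)$, $J(f)$ and $S(f)$ for the Fatou set, the Julia set and the set of finite singular values of $f$. The \emph{postsingular set} and the \emph{escaping set} are
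\[ P(f):=\overline{\bigcup_{n\geq0}f^n(S(f))}\qquad\text{and}\qquad I(f):=\{z\colon f^n(z)\to\infty\}. \]
The function $f$ is \emph{hyperbolic} if $P(f)$ is a compact subset of $F(f)$. Rempe-Gillen and Sixsmith \cite{RGS} showed that this is equivalent to expansion near $J(f)\cup\{\infty\}$. In particular, expansion occurs only in the Eremenko-Lyubich class $\B$, where $S(f)$ is bounded. Hyperbolic functions are stable \cite[Proposition~3.2]{RGS}, so the quasiconformal type of the Julia set is constant on a hyperbolic component. We prove results in the converse direction.

\begin{defn}[Quasiconformal equivalence]
Two subsets of $\C$ are \emph{quasiconformally equivalent} if a quasiconformal map $\C\to\C$ takes one onto the other. Two entire functions $f$ and $g$ are \emph{quasiconformally equivalent near infinity} if there are quasiconformal maps $\psi_0,\psi_1\colon\C\to\C$ such that
\[ \psi_1(f(z))=g(\psi_0(z)) \]
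whenever $|f(z)|$ or $|g(\psi_0(z))|$ is large.
\end{defn}

Rempe \cite[Theorems~1.1 and~1.4]{Re} proved that functions in $\B$ that are equivalent in this sense are quasiconformally conjugate on the set of points whose orbits stay near infinity. If they are hyperbolic, then they are conjugate on their escaping sets. Our main result is that his hypothesis can be recovered from the Julia sets alone. Recall that $f$ has \emph{finite order} if $\log|f(z)|\leq |z|^{\rho}$ for some $\rho$ and all large $z$.

\begin{thm}[The Julia set determines the function near infinity]\label{thm:main}
Let $f$ and $g$ be hyperbolic transcendental entire functions of finite order, and let $\phi\colon\C\to\C$ be quasiconformal with $\phi(J(f))=J(g)$. Then $\phi(I(f))=I(g)$, and $f$ and $g$ are quasiconformally equivalent near infinity.
\end{thm}

No compatibility of $\phi$ with the dynamics is assumed, and the singular sets may be infinite. The theorem fails for infinite order. It also fails if hyperbolicity is weakened to expansion on a neighbourhood of the Julia set in $\C$; see the Appendix.

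A hyperbolic function with connected Fatou set is said to be of \emph{disjoint type}. If it has finite order, then its Julia set is a \emph{Cantor bouquet}, and any two of these are related by a homeomorphism of the plane \cite{AO,BJR}. So topology carries no information here. The quasiconformal classification is as fine as it could be.

\begin{cor}[Classification of Cantor bouquet Julia sets]\label{cor:disjoint}
Let $f$ and $g$ be of disjoint type and finite order. Then $J(f)$ and $J(g)$ are quasiconformally equivalent if and only if some quasiconformal map of the plane conjugates $f|_{J(f)}$ to $g|_{J(g)}$.
\end{cor}

For example, for small $\lambda\neq0$ the Julia sets of $\lambda e^z$ and $\lambda\sin z$ are inequivalent, since these functions have different numbers of tracts. The same holds for any two of the functions $\lambda\exp(z^m)$, $m\geq1$.

\subsection*{Bounded Fatou components}
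When all Fatou components are bounded, the map $\phi$ itself has to respect the dynamics. By \cite{BFR}, a hyperbolic function has this property exactly when it has no finite asymptotic values and each Fatou component contains finitely many critical points.

\begin{thm}[Rigidity for bounded Fatou components]\label{thm:bounded}
Let $f$, $g$ and $\phi$ be as in Theorem~\ref{thm:main}, and suppose that every component of $F(f)$ is bounded. Then there are $n,k\geq1$ such that
\begin{equation}\label{eqn:relation}
 g^n\circ\phi\circ f^k=g^{n+k}\circ\phi\qquad\text{on }J(f).
\end{equation}
If moreover $P(f)$ and $P(g)$ are finite, then $\phi$ agrees on $J(f)$ with a map $z\mapsto az+b$.
\end{thm}

This is a transcendental counterpart of the theorem in \cite{BLM}, where a relation of the form~\eqref{eqn:relation} also appears. The proof there uses uniformisation by round carpets of zero area. Carpets do occur as transcendental Julia sets (see \cite{SY}), but we need not assume that $J(f)$ is one, or even that it is locally connected. For instance, the theorem applies to $\frac{\pi}{2}\sin z$. This function has Fatou components that touch, and its Julia set has positive area \cite{Mc}.

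\subsection*{The exponential family}
The maps $E_\kappa(z):=e^z+\kappa$ are all quasiconformally equivalent near infinity, and the hyperbolic ones have only unbounded Fatou components. Nonetheless we obtain a complete classification. Note that $E_\kappa$ and $E_{\kappa+2\pi i}$ are conjugate by a translation.

\begin{thm}[Julia sets of hyperbolic exponential maps]\label{thm:exp}
Let $E_\kappa$ and $E_{\kappa'}$ be hyperbolic. Their Julia sets are quasiconformally equivalent if and only if $\kappa'$ and $\kappa+2\pi ij$ lie in the same hyperbolic component for some $j\in\Z$.

If the attracting cycle of $E_\kappa$ has period at least two, then every quasiconformal map $\C\to\C$ taking $J(E_\kappa)$ onto $J(E_{\kappa'})$ is, up to an additive constant in $2\pi i\Z$, a conjugacy on the Julia set.
\end{thm}

We know of no earlier quasiconformal rigidity theorem for transcendental Julia sets as sets. Our results concern maps of the whole plane, and we leave their local versions open. We also do not obtain a full classification when there are unbounded Fatou components, apart from Corollary~\ref{cor:disjoint} and Theorem~\ref{thm:exp}.

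\subsection*{Ideas of the proofs}
The Julia set is a union of curves to infinity, called rays. A priori these are not visible in the set, which may contain many other curves. However, $J(f)$ almost fills a small disc only if an iterate blows up this disc near infinity. Rays are the curves that are shadowed by continuous families of such discs, and hence $\phi$ preserves them. This step is inspired by Schwartz's use of cusps to study quasi-isometries of non-uniform lattices \cite{Sw}.

Next, two rays end in the same tract of $f^n$ exactly when they approach each other at the rate of an $(n-1)$-fold exponential. A quasiconformal map cannot change the height of this tower. So $\phi$ matches the tracts of $f^n$ with those of $g^n$. A separation argument then shows that $f^n(z)$ is large if and only if $g^n(\phi(z))$ is large, uniformly in $n$. All our theorems are deduced from these facts.

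\subsection*{Structure of the article}
Section~\ref{sec:rays} describes tracts and rays, and Section~\ref{sec:preserved} shows that $\phi$ preserves them. Theorem~\ref{thm:main} and Corollary~\ref{cor:disjoint} are proved in Section~\ref{sec:main}. Sections~\ref{sec:bounded} and~\ref{sec:exp} contain the proofs of Theorems~\ref{thm:bounded} and~\ref{thm:exp}. The Appendix discusses the hypotheses.

\subsection*{Basic background and notation}
We write $B(z,r)$ for Euclidean discs, $\HH_x:=\{\re w>x\}$ and $\HH:=\HH_0$. The hyperbolic metric of $\HH$ is $|dw|/\re w$. The letters $C$ and $c$ denote positive constants that may change from line to line.

Quasiconformal maps preserve orientation. A quasiconformal map $\phi\colon\C\to\C$ is \emph{quasisymmetric}: there are $C$ and $\alpha\in(0,1]$ such that
\begin{equation}\label{eqn:qs}
 \frac{|\phi(z)-\phi(z')|}{|\phi(z)-\phi(z'')|}\leq C\max(t^\alpha,t^{1/\alpha}),\qquad\text{where }t=\frac{|z-z'|}{|z-z''|}.
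\end{equation}
See \cite{AIM,LV} for this and other standard facts about quasiconformal maps.

\section{Tracts and rays}\label{sec:rays}

In this section $f$ is hyperbolic and of finite order. It is known that $J(f)$ consists of rays and their endpoints \cite{Ba,Re,RRRS}. We derive this description in coordinates that give the uniform estimates needed later.

By \cite[Propositions~2.1 and~2.2]{BFR}, there is a finite union $K$ of closed Jordan discs, lying in different Fatou components, whose interior contains $f(K)\cup S(f)$. On $f^{-1}(W)$, the function $f$ expands the hyperbolic metric $\rho_W$ of $W:=\C\setminus K$ by a factor at least $\Lambda>1$. Each $f^n\colon f^{-n}(W)\to W$ is a covering. The Julia set is nowhere dense, and consists of the points whose orbits stay in $W$.

Let $\Pi\colon\HH\to W$ be a universal covering, normalised so that $\Pi$ is $2\pi i$-periodic and $e^{-w}\Pi(w)$ has a positive limit as $\re w\to\infty$. Fix $x_0>0$ such that $\Pi$ is injective on $\overline{\HH_{x_0}}/2\pi i\Z$, and put $\Omega:=\Pi(\HH_{x_0})$. For $n\geq1$, the components of $f^{-n}(\Omega)$ are the \emph{tracts} of $f^n$. They are Jordan domains with $\infty$ on the boundary, and $f^n$ maps each of them to $\Omega$ as a universal covering \cite[Section~2]{EL}. By the Denjoy-Carleman-Ahlfors theorem, $f$ has a finite number $m$ of tracts.

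For each tract of $f$, choose a holomorphic map $\iota\colon\HH\to W$ with $f\circ\iota=\Pi$ that takes $\HH_{x_0}$ conformally onto this tract. Fix $x_1>x_0$ such that these $m$ maps take $\HH_{x_1}$ into $\Omega$. Consider all their lifts $h\colon\HH\to\HH$ under $\Pi$ that satisfy $h(\HH_{x_1})\subset\HH_{x_0}$. The sets $h(\HH_{x_1})$ are pairwise disjoint. Numbering them from bottom to top, we obtain maps $(h_a)_{a\in\Z}$ with
\[ f\circ\Pi\circ h_a=\Pi\qquad\text{and}\qquad h_{a+m}=h_a+2\pi i. \]
Each $h_a$ contracts hyperbolic distances by the factor $1/\Lambda$. Choose $\delta>0$ so small that $\log(x_1/\delta)<\Lambda\log(x_0/\delta)$, and that $Y:=\overline{\HH_\delta}$ satisfies $J(f)\subset\Pi(Y)$. Then $h_a(Y)\subset\HH_\delta$. As $\Pi$ is bounded on $Y\setminus\HH_{x_0}$, there is $x_2>x_1$ such that
\begin{equation}\label{eqn:deep}
 w\in\HH_{x_2},\quad w'\in Y,\quad\Pi(w)=\Pi(w')\qquad\Longrightarrow\qquad w-w'\in2\pi i\Z.
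\end{equation}

A \emph{word} of length $n\geq1$ is a sequence $v=s_0\dots s_{n-1}$ of integers with $0\leq s_0<m$. Set
\[ \iota_v:=\Pi\circ h_{s_0}\circ\dots\circ h_{s_{n-1}}. \]
By induction, the maps $w\mapsto\iota_v(w+2\pi ik)$, with $v$ of length $n$ and $k\in\Z$, list each lift of $\Pi$ under $f^n$ exactly once. Hence the tracts of $f^n$ are the pairwise disjoint sets $T_v:=\iota_v(\HH_{x_0})$, and $\iota_v$ is univalent on $\HH_{x_0}$.

The map $\Pi$, and therefore each $\iota_v$, is also univalent on discs of a fixed radius centred in $Y$. So there is $c>0$ such that every $\iota_v$ is univalent on $B(w,c\re w)$ for every $w\in Y$. We apply Koebe's theorem on these discs without further comment. In particular, if $w,w'\in Y$ and $|w-w'|\leq L$, then
\begin{equation}\label{eqn:koebe}
 |\iota_v'(w')|\leq C(L)|\iota_v'(w)|\qquad\text{and}\qquad|\iota_v(w')-\iota_v(w)|\leq C(L)|\iota_v'(w)|.
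\end{equation}

\begin{lem}[Estimates for the inverse branches]\label{lem:h}
The following hold for $w\in Y$, uniformly in $a\in\Z$.
\begin{enumerate}[(a)]
\item $|h_a'(w)|\leq C/\re w$.\label{h:deriv}
\item $\re h_a(w)\to\infty$ as $w\to\infty$.\label{h:proper}
\item $\log\re w\leq C\re h_a(w)$.\label{h:order}
\item $h_a(w)$ lies in the sector $S_a:=\{\zeta\colon|\im\zeta-2\pi a/m|\leq C\re\zeta\}$.\label{h:sector}
\end{enumerate}
\end{lem}
\begin{proof}
The periodic map $\Pi$ is injective on $h_a(B(w,c\re w))$, so this set contains no disc of radius greater than $\pi$. This gives~\ref{h:deriv}. It now suffices to check the other claims for $w\in\HH_{x_1}$, where $h_a$ is, up to bounded changes of coordinate, an inverse branch of the logarithmic transform of $f$. There~\ref{h:proper} is standard, and~\ref{h:order} expresses finite order. Claim~\ref{h:sector} says that the tracts have bounded slope, which holds for finite order by \cite[Theorem~5.6]{RRRS}. Additive constants can be absorbed because $\re h_a\geq\delta$ on $Y$.
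\end{proof}

\begin{defn}[Rays and bouquets]
An \emph{address} is a sequence $s=s_0s_1\dots$ of integers. A \emph{lifted orbit} with address $s$ is a sequence $(w_n)_{n\geq0}$ in $Y$ with $w_n=h_{s_n}(w_{n+1})$. Let $X_s$ be the set of initial points $w_0$ of these sequences, and let $X(a)$ be the union of the sets $X_s$ with $s_0=a$.

If $X_s\neq\emptyset$, then $\Gamma_s:=\Pi(X_s)$ is called a \emph{ray}. It depends on $s_0$ only modulo $m$, and we normally take $0\leq s_0<m$. For a word $v$ of length $n$, the union $J_v$ of the rays whose addresses begin with $v$ is a \emph{bouquet of level $n$}.
\end{defn}

We write $s|n:=s_0\dots s_{n-1}$. If $z=\Pi(w_0)$, then $f^n(z)=\Pi(w_n)$ and $z=\iota_{s|n}(w_n)$. In particular, rays lie in $J(f)$.

\begin{obs}[Compactness]\label{obs:compact}
The bouquets of a given level form a locally finite family of closed sets, and so do the sets $X(a)$. Suppose that $z\in\iota_{v_j}(Y)$ for words $v_j$ whose lengths tend to infinity. Then a subsequence of $(v_j)$ converges letter by letter, and $z\in\Gamma_s$ for every such limit $s$. In particular, the rays cover $J(f)$.
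\end{obs}
\begin{proof}
Consider lifted orbits, finite or infinite, for which $s_0$ and $\Pi(w_0)$ are bounded. By Lemma~\ref{lem:h}\ref{h:sector}, $w_0$ is bounded. Then $w_1$ is bounded by~\ref{h:proper}, $s_1$ is bounded by~\ref{h:sector}, and so on. The first two claims follow by a diagonal argument. If $z\in J(f)$ and $n\geq1$, then $f^n(z)=\Pi(w)$ for some $w\in Y$, and some lift of $\Pi$ under $f^n$ takes $w$ to $z$. So $z\in\iota_v(Y)$ for a word $v$ of length $n$.
\end{proof}

The next proof is the head-start argument of \cite{RRRS}.

\begin{prop}[Structure of rays]\label{prop:rays}
There is $Q>1$ such that the following hold for every ray $\Gamma_s$.
\begin{enumerate}[(a)]
\item $\Gamma_s$ is an arc from a finite \emph{endpoint} to $\infty$. Each $z\in\Gamma_s$ has a unique lifted orbit $(w_n)$ with address $s$. It depends continuously on $z$, and $\re w_n\to\infty$ as $z\to\infty$, for every $n$.
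\item If $z'\in\Gamma_s$ lies between the endpoint and $z$, then $\re w_n'\leq Q\re w_n$ for all $n$.\label{r:lower}
\item Away from the endpoint, $f^n\to\infty$ locally uniformly on $\Gamma_s$. Two different rays, or two different sets $X_s$, can meet only in a common endpoint.
\item Endpoints of rays in $J_v$ are dense in $J_v$, for every word $v$.\label{r:dense}
\end{enumerate}
\end{prop}
\begin{proof}
Let $(w_n)$ and $(w_n')$ be different lifted orbits with the same address, and let $t_n$ and $t_n'$ be their real parts. As $w_n$ and $w_n'$ lie in the same sector, their hyperbolic distance is at most $|\log(t_n/t_n')|+C$. By contraction and Lemma~\ref{lem:h}\ref{h:deriv}, respectively,
\[ |\log(t_n/t_n')|\to\infty\qquad\text{and}\qquad|t_n-t_n'|\leq C\bigl(1+|\log(t_{n+1}/t_{n+1}')|\bigr). \]
Suppose that $t_n>Qt_n'$, where $Q$ is large. Then $|\log(t_{n+1}/t'_{n+1})|\geq ct_n$, with $c$ independent of $Q$. On the other hand, Lemma~\ref{lem:h}\ref{h:order} gives $\log(t'_{n+1}/t_{n+1})\leq Ct_n'<ct_n$. Hence
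\begin{equation}\label{eqn:headstart}
 t_{n+1}\geq e^{ct_n}t'_{n+1}>\max(Qt'_{n+1},2t_n).
\end{equation}

Say that $(w_n)$ is \emph{ahead of} $(w_n')$ if $t_n>Qt_n'$ for some $n$. We have shown that this is a total order, defined by open conditions. Add the sequence $(\infty,\infty,\dots)$ as a largest element. The resulting space is an inverse limit of copies of the continuum $Y\cup\{\infty\}$. It is thus an ordered metrisable continuum, and hence an arc. The projection $(w_n)\mapsto\Pi(w_0)$ is injective by~\eqref{eqn:headstart}, and continuous at infinity by Lemma~\ref{lem:h}\ref{h:sector}. This proves (a) and (b).

The first part of (c) follows from~\eqref{eqn:headstart}, by comparing with the endpoint. An escaping point of $\Gamma_s$ belongs to $T_{s|n}$ for all large $n$, and so determines $s$, with $s_0$ taken modulo $m$. As $\Pi$ is injective on $X_s$, the second part follows.

Let $\xi\in Y$ be the fixed point of the contraction $h_0$, and let $z\in\Gamma_s$. The points $h_{s_n}(\xi+2\pi ik)$, $k\geq0$, lie in $S_{s_n}$. Their real parts start at a bounded value and tend to infinity in bounded steps. So one of them has bounded hyperbolic distance from $w_n$. Its image under $\iota_{s|n}$ is a preperiodic point of $J_{s|n}$, and thus an endpoint. These endpoints tend to $z$ as $n\to\infty$, which proves (d).
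\end{proof}

Observe that $f$ maps $\Gamma_{s_0s_1\dots}$ homeomorphically onto $\Gamma_{s_1s_2\dots}$. We keep the notation $\xi$, and set $X^a:=X_{a000\dots}$. This is an arc with endpoint $h_a(\xi)$.

If $x$ exceeds the real part of the endpoint of $X_s$, then the \emph{tail} of $X_s$ in $\HH_x$ is the piece after its last point on $\partial\HH_x$. It cuts $\HH_x$ into an upper and a lower part.

\begin{lem}[Separation]\label{lem:separation}
There is $x_3>x_2$, larger than all $\re h_a(\xi)$, with the following property. If $b<a<b'$, then every connected subset of $\HH_{x_3}$ that meets $X(b)$ and $X(b')$ also meets $X^a$.
\end{lem}
\begin{proof}
Take $x>x_2$ larger than all $\re h_a(\xi)$, and put $x_3:=Qx$. Let $w\in X_s\cap\HH_{x_3}$, where $s_0=b$. By Proposition~\ref{prop:rays}, the piece of $X_s$ from $w$ to infinity stays in $\HH_x$, avoids $X^a$, and is eventually contained in $h_b(\HH_{x_1})$. So $w$ lies below the tail of $X^a$ in $\HH_x$. Likewise, $X(b')\cap\HH_{x_3}$ lies above it.
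\end{proof}

\begin{lem}[Counting bouquets]\label{lem:count}
For every $x$ there is $N$ with the following property. If $v$ is a word of length $n$ and $\delta\leq\re w\leq x$, then $\iota_v(B(w,\delta/2))$ meets at most $N$ bouquets of level $n+1$. In particular, every point lies on only finitely many rays.
\end{lem}
\begin{proof}
Fix $j\in\Z$ with $|\im w-2\pi j|\leq\pi$. Suppose that the set meets $J_{ua}$, where $u$ has length $n$. Then
\[ \iota_v(\zeta+2\pi ij)=\iota_u(\zeta'+2\pi ik), \]
where $\zeta+2\pi ij\in B(w,\delta/2)$, $\zeta'+2\pi ik\in X(a)$ and $|\im\zeta'|\leq\pi$. Since $\Pi(\zeta)=\Pi(\zeta')$, both $\zeta$ and $\zeta'$ lie in a compact subset of $\HH$ that depends only on $x$. So the deck transformation $\gamma$ of $\Pi$ taking $\zeta$ to $\zeta'$ belongs to a finite set that depends only on $x$.

The lifts $\iota_v(\cdot+2\pi ij)$ and $\iota_u(\gamma(\cdot)+2\pi ik)$ agree at $\zeta$, and hence everywhere. Thus $\gamma$ determines $u$ and $k$. Moreover, $a-mk$ is bounded by Lemma~\ref{lem:h}\ref{h:sector}. This proves the first claim. For a non-escaping point, it applies with the same $x$ for infinitely many $n$, which gives the second.
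\end{proof}

\section{Quasiconformal maps preserve rays and tracts}\label{sec:preserved}

From now on $f$, $g$ and $\phi$ are as in Theorem~\ref{thm:main}. Objects associated with $g$ carry a star. We choose $x_0,x_1,\delta,x_2,x_3$ to work for both functions. Everything proved for $\phi$ also applies to $\phi^{-1}$.

A disc $B(z,r)$ is \emph{$\varepsilon$-full} (for $f$) if each of its points is within distance $\varepsilon r$ of $J(f)$. For $z\in\Gamma_s$ and $n\geq1$, set
\[ r_n(z):=\frac{1}{\rho_W(f^n(z))\,|(f^n)'(z)|}=\re w_n\cdot|\iota_{s|n}'(w_n)|. \]
These functions are continuous on $J(f)$, and $r_{n+1}\leq r_n/\Lambda$.

\begin{lem}[Full discs detect large iterates]\label{lem:full}
There is $c>0$ such that the following hold for all $z\in J(f)$ and $n\geq1$.
\begin{enumerate}[(a)]
\item For every $\varepsilon>0$ there is $R=R(\varepsilon)$ such that $B(z,cr_n(z))$ is $\varepsilon$-full if $|f^n(z)|>R$.
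\item For every $R$ there is $\varepsilon=\varepsilon(R)>0$ such that $B(z,r)$ is not $\varepsilon$-full if $|f^n(z)|\leq R$ and $r_{n+1}(z)\leq r\leq r_n(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Every point of $\HH_{x_3}$ is within distance $\pi$ of $X^0+2\pi i\Z$, and $\iota_{s|n}$ maps the latter set into $J(f)$. So (a) follows from Koebe's theorem.

In (b), the ratio $r_n(z)/r_{n+1}(z)$ is the hyperbolic derivative of $f$ at $f^n(z)$, which is bounded in terms of $R$. Hence $B(z,r)$ contains $\iota_{s|n}(B(w_n,c'))$, where $c'=c'(R)$. Since $\re w_n$ is bounded and $\Pi^{-1}(J(f))$ is periodic and nowhere dense, $B(w_n,c')$ contains a disc of definite size that avoids this set. Now apply Koebe's theorem again.
\end{proof}

\begin{prop}[Rays are preserved]\label{prop:raypreserved}
The map $\phi$ takes every ray of $f$ onto a ray of $g$.
\end{prop}
\begin{proof}
Let $\beta$ be a compact arc in a ray, not containing the endpoint. Choose $R$ with $\{|z|>R\}\subset\Pi^*(\HH_{x_1})$, and let $\varepsilon$ be given by Lemma~\ref{lem:full}(b) for $g$. Fix $N\geq1$.

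As $n\to\infty$, the discs $B(z,cr_n(z))$ become arbitrarily small and arbitrarily full, uniformly for $z\in\beta$. By~\eqref{eqn:qs}, the same is true of the largest discs around $\phi(z)$ contained in their images. So there is a positive continuous function $r<r_N^*$ on $\phi(\beta)$ such that every disc $B(y,r(y))$ is $\varepsilon$-full for $g$.

Call a word $u$ of length $\ell$ \emph{active} at $y\in\phi(\beta)$ if
\[ r_{\ell+1}^*(y)\leq r(y)\leq r_\ell^*(y)\qquad\text{and}\qquad y\in\iota_u^*(\HH_{x_1}). \]
The inequalities hold for one value, or two consecutive values, of $\ell$, and these are at least $N$. For each of them $|g^\ell(y)|>R$ by Lemma~\ref{lem:full}(b), so exactly one word of length $\ell$ is active. Suppose that $u$ and $u'a$ are both active at $y$, with $u$ and $u'$ of the same length. Then $y\in T_u^*\cap T_{u'}^*$, because $h_a^*(\HH_{x_1})\subset\HH_{x_0}$. Hence $u=u'$.

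A word that is active at a point sufficiently close to $y$ is also active at $y$. As $\phi(\beta)$ is connected, all active words therefore begin with the same word $u_N$ of length $N$. So $\phi(\beta)\subset\iota_{u_N}^*(Y)$. Letting $N\to\infty$, we see from Observation~\ref{obs:compact} that $\phi(\beta)$ lies in a single ray.

Rays are closed and meet only in endpoints, so the whole ray containing $\beta$ is mapped into a ray. By symmetry, it is mapped onto it.
\end{proof}

Let $\exp^j$ denote the $j$-th iterate of the exponential function.

\begin{lem}[Distance between rays]\label{lem:distance}
Let $\Gamma_s$ and $\Gamma_{s'}$ be different rays, and let $n\geq1$. Then $s|n=s'|n$ if and only if there is $c>0$ such that
\begin{equation}\label{eqn:close}
 \frac{\dist(z,\Gamma_{s'})}{|z|}\leq\frac{1}{\exp^{n-1}(|z|^c)}\qquad\text{for all large }z\in\Gamma_s.
\end{equation}
\end{lem}
\begin{proof}
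Put $v:=s|n$. Let $z\in\Gamma_s$ be large, with lifted orbit $(w_j)$, and set $t_j:=\re w_j$. Constants may depend on $s$, $s'$ and $n$. We have $t_0=\log|z|+O(1)$, and Lemma~\ref{lem:h} gives $ct_j\leq\log t_{j+1}\leq Ct_j$ for $j<n$. Hence
\begin{equation}\label{eqn:tower}
 \exp^{n-1}(|z|^c)\leq t_n\leq\exp^{n-1}(|z|^C).
\end{equation}

Suppose that $s'|n=v$. Let $Z$ and $Z'$ be the tails of $X_{s_ns_{n+1}\dots}$ and $X_{s_n's_{n+1}'\dots}$ in some half-plane. If $k$ is large, then $Z+2\pi ik$ starts above $Z'$ and is disjoint from it, so lies above it. Similarly $Z-2\pi ik$ lies below it. Hence $\dist(w_n,Z')\leq2\pi k$. By Koebe's theorem,
\[ \dist(z,\Gamma_{s'})\leq C|\iota_v'(w_n)|\leq C\dist(z,\partial T_v)/t_n\leq C|z|/t_n. \]
Together with~\eqref{eqn:tower}, this proves~\eqref{eqn:close}.

Now suppose that~\eqref{eqn:close} holds, but $s'|n\neq v$. Then $\Gamma_{s'}\cap T_v$ is bounded. So $\Gamma_{s'}$ avoids $\iota_v(B(w_n,t_n/2))$, and
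\[ t_n|\iota_v'(w_n)|\leq C\dist(z,\Gamma_{s'}). \]
The map $h:=h_{s_0}\circ\dots\circ h_{s_{n-1}}$ is univalent on $\HH_{x_0}$, and $|h'(w_n)|$ is comparable to $|\iota_v'(w_n)|/|z|$. Moreover, $w_n$ has bounded hyperbolic distance from the real point $t_n$. Using~\eqref{eqn:close} and the upper bound in~\eqref{eqn:tower}, we obtain
\[ t_n|h'(t_n)|\leq\frac{C}{\exp^{n-1}(|z|^c)}\leq\frac{1}{(\log t_n)^2}. \]
Every large real number occurs as $t_n$ for some $z$. So $\int^\infty|h'(t)|\,dt<\infty$, which contradicts Lemma~\ref{lem:h}\ref{h:proper}.
\end{proof}

\begin{cor}[Bouquets are preserved]\label{cor:tree}
The functions $f$ and $g$ have the same number $m$ of tracts. There is a length-preserving bijection $v\mapsto v^*$ of words with $\phi(J_v)=J^*_{v^*}$. For every word $v$ there is $\tau(v)\in\Z$ such that
\[ (va)^*=v^*\,(a+\tau(v))\qquad\text{for all }a\in\Z. \]
\end{cor}
\begin{proof}
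By~\eqref{eqn:qs}, the map $\phi$ changes $|z|$ and the left-hand side of~\eqref{eqn:close} at most by powers. So it preserves the existence of a constant $c$ as in~\eqref{eqn:close}, and thus permutes the bouquets of each level. All bouquets are non-empty, so we obtain a bijection of words, and it respects initial segments.

If $a<b<b'$, then rays in $J_{va}$, $J_{vb}$ and $J_{vb'}$ tend to infinity in this cyclic order, which $\phi$ preserves. A bijection of $\Z$ that preserves cyclic order is a translation.
\end{proof}

If $z\in\Gamma_s$ has lifted orbit $(w_n)$, then we write $(w_n^*)$ for the lifted orbit of $\phi(z)$ on the ray $\phi(\Gamma_s)$.

\begin{prop}[Large iterates correspond]\label{prop:large}
For every $x$ there is $x^*$ such that, for all lifted orbits and all $n\geq1$,
\[ \re w_n\leq x\qquad\Longrightarrow\qquad\re w_n^*\leq x^*. \]
\end{prop}
\begin{proof}
Constants may depend on $x$, but not on $n$ or on the orbit. Write
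\[ v:=s|n,\quad\iota:=\iota_v,\quad\iota^*:=\iota^*_{v^*},\quad a:=s_n+\tau(v),\quad D:=|\iota'(w_n)|,\quad D^*:=|(\iota^*)'(w_n^*)|. \]

Let $N$ be as in Lemma~\ref{lem:count}. For $0\leq k\leq N$, the point $\iota^*(w_n^*+2\pi ik)$ belongs to $J^*_{v^*(a+mk)}$, and is within distance $CD^*$ of $\phi(z)$ by~\eqref{eqn:koebe}. By the lemma, one of these points lies outside $\phi(B(z,cD))$. Hence, by~\eqref{eqn:qs}, for every $L$ there is $L^*$ such that
\begin{equation}\label{eqn:scale}
 \phi(B(z,LD))\subset B(\phi(z),L^*D^*).
\end{equation}

Let $\sigma$ be the image under $\iota$ of the segment $[w_n,w_n+4\pi i]$. We claim that, for a suitable constant $L$, the disc $B(z,LD)$ contains $\sigma$ and the endpoint of every ray of $J_v$ that meets $\sigma$. The first part follows from~\eqref{eqn:koebe}. Suppose that such a ray meets $\sigma$ at $z'$, with lifted orbit $(w_j')$. Then $f^n(z')$ is bounded, and so is $\re w_n'$. Hence $|\iota'(w_n')|$ is comparable to $1/|(f^n)'(z')|$, and thus to $D$. By Proposition~\ref{prop:rays}\ref{r:lower} and Lemma~\ref{lem:h}\ref{h:sector}, the $n$-th point of the lifted orbit of the endpoint has bounded distance from $w_n'$. The claim now follows from~\eqref{eqn:koebe}.

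Take $L^*$ as in~\eqref{eqn:scale}, and suppose that $\re w_n^*>x_3+4L^*$. Put $B:=B(w_n^*,4L^*)\subset\HH_{x_3}$. By Koebe's theorem, $\phi(B(z,LD))\subset\iota^*(B)$. If a point of $\iota^*(B)$ lies on a ray of $J^*_{v^*}$, then the $n$-th point of its lifted orbit belongs to $B$. This follows from~\eqref{eqn:deep} and the injectivity of $\iota^*$ on $\HH_{x_0}$.

In particular, $\phi(\sigma)$ is the image under $\iota^*$ of a curve in $B$ from $X^*(a)$ to $X^*(a+2m)$. By Lemma~\ref{lem:separation}, $\phi(\sigma)$ meets the ray with address $v^*(a+1)000\dots$. By the claim, the endpoint of this ray lies in $\iota^*(B)$. So $h^*_{a+1}(\xi^*)\in B$, contrary to the choice of $x_3$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:disjoint}}\label{sec:main}

Fix a word $v$ of length one, and write $\iota:=\iota_v$ and $\iota^*:=\iota^*_{v^*}$. We first extend Proposition~\ref{prop:large} to points outside the Julia set.

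\begin{lem}[Tracts are mapped into tracts]\label{lem:tracts}
For every $x^*>x_0$ there is $x>x_0$ such that $\phi(\iota(\HH_x))\subset\iota^*(\HH_{x^*})$.
\end{lem}
\begin{proof}
Constants may depend on $x^*$. Let $\re w$ be large, and choose $w'\in X^0+2\pi i\Z$ with $|w-w'|\leq\pi$. Put $y:=\phi(\iota(w))$ and $y':=\phi(\iota(w'))$. By Proposition~\ref{prop:large} for $\phi^{-1}$, we have $y'\in\iota^*(\HH_{2x^*})$.

Suppose that $y\notin\iota^*(\HH_{x^*})$. Then the segment $[y,y']$ contains a point $\iota^*(\zeta)$ with $\re\zeta=x^*$. Choose $k$ such that $|\xi^*+2\pi ik-\zeta|\leq C$, and set $y'':=\iota^*(\xi^*+2\pi ik)\in J(g)$. By Koebe's theorem,
\[ |y''-\iota^*(\zeta)|\leq C|(\iota^*)'(\zeta)|\leq C|y'-\iota^*(\zeta)|. \]
So $|y''-y'|\leq C|y-y'|$. By~\eqref{eqn:qs},
\[ |\phi^{-1}(y'')-\iota(w')|\leq C|\iota(w)-\iota(w')|\leq C|\iota'(w')|. \]
Hence $\phi^{-1}(y'')\in\iota(B(w',C))$, and $f(\phi^{-1}(y''))$ is large. But $g(y'')=\Pi^*(\xi^*)$, so this contradicts Proposition~\ref{prop:large} for $\phi^{-1}$.
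\end{proof}

Thus $\Phi:=(\iota^*)^{-1}\circ\phi\circ\iota$ is a quasiconformal embedding of some half-plane $\HH_x$ into $\HH_{x_1}$. Moreover, $\re\Phi(w)\to\infty$ uniformly as $\re w\to\infty$.

\begin{lem}[Interpolation]\label{lem:interpolation}
There is a homeomorphism $\widetilde\Phi\colon\overline{\HH_{x+1}}\to\Phi(\overline{\HH_{x+1}})$, quasiconformal in the interior, that agrees with $\Phi$ on $\ell:=\partial\HH_{x+1}$ and with the identity on some half-plane $\HH_{x'}$.
\end{lem}
\begin{proof}
Fix $w\in X^0$ with large real part. For $k\in\Z$, the point $\Phi(w+2\pi ik)$ belongs to $X^*(mk+\tau(v))$, and its real part is bounded by Proposition~\ref{prop:large}. By Lemma~\ref{lem:h}\ref{h:sector}, the maps
\[ \Phi_k:=\Phi(\cdot+2\pi ik)-2\pi ik \]
are therefore bounded at $w$. They are uniformly quasiconformal and omit a half-plane, so they form a normal family. The limit functions are non-constant, since their real parts tend to infinity with that of the argument. Hence they are quasiconformal embeddings.

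In particular, $\Phi$ moves points of $\ell$ a bounded distance, and $\Phi(\HH_{x+1})$ is the domain to the right of $\Phi(\ell)$. Choose a line $\ell'=\partial\HH_{x'}$ at positive distance to the right of both $\ell$ and $\Phi(\ell)$. Let $\chi$ map the domain between $\Phi(\ell)$ and $\ell'$ conformally onto $\{0<\re\zeta<1\}$, preserving the two ends. Define increasing homeomorphisms of $\R$ by
\[ \alpha_0(t):=\im\chi(\Phi(x+1+it))\qquad\text{and}\qquad\alpha_1(t):=\im\chi(x'+it). \]
We claim that these are uniformly quasisymmetric on intervals of length one, and that
\[ c\leq\alpha_j(t+1)-\alpha_j(t)\leq C\qquad\text{and}\qquad|\alpha_0(t)-\alpha_1(t)|\leq C. \]
It suffices to check this at bounded distance from $t=2\pi k$, along sequences for which $\Phi_k$ converges. The translated domains then converge, in the sense of Carath\'eodory, to a domain of the same kind. Suitably normalised translates of $\chi$ converge to a uniformisation of it. After reflection in $\ell$ and $\ell'$, the translates of $\chi\circ\Phi$ and $\chi$ converge near these lines to quasiconformal maps. The claim follows. In particular, $\alpha_0$ and $\alpha_1$ are quasisymmetric on $\R$.

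It remains to find a quasiconformal map between straight strips with boundary values $\alpha_0$ and $\alpha_1$. The Beurling-Ahlfors extension of $\alpha_j$ takes the strip of height one onto the region under a Lipschitz graph whose height is bounded above and below. Straighten this graph by a vertical bi-Lipschitz map. We obtain a quasiconformal self-map of the strip with boundary values $\alpha_j$ and $\tilde\alpha_j(t):=\frac12\int_{t-1}^{t+1}\alpha_j$. The maps $\tilde\alpha_0$ and $\tilde\alpha_1$ are bi-Lipschitz and have bounded difference, so linear interpolation between them is bi-Lipschitz. Placing the three strips side by side and rescaling gives the desired map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Escaping points of hyperbolic functions lie in the Julia set. So $\phi(I(f))=I(g)$ by Proposition~\ref{prop:large}, applied to $\phi$ and $\phi^{-1}$.

For each of the $m$ words $v$ of length one, replace $\phi$ on $\iota(\HH_{x+1})$ by $\iota^*\circ\widetilde\Phi\circ\iota^{-1}$. This gives a homeomorphism $\psi_0$ of the plane, which is quasiconformal since analytic curves are removable. For large $x'$,
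\begin{equation}\label{eqn:psi}
 \psi_0\circ\iota_v=\iota^*_{v^*}\qquad\text{on }\HH_{x'}.
\end{equation}
The map $\Pi^*\circ\Pi^{-1}$ is well defined and conformal near infinity, and agrees there with a quasiconformal map $\psi_1$ of the plane. After increasing $x'$, we have $g\circ\psi_0=\psi_1\circ f$ on the sets $\iota_v(\HH_{x'})$. These contain all points where $|f|$ or $|g\circ\psi_0|$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disjoint}]
One direction is trivial. For the other, note that $K$ is now a single disc. So the $m$ maps $\iota_v$ are univalent on all of $\HH$ and have disjoint images; the same holds for $g$. Consider the piecewise linear horizontal stretch of $\HH$ that is the identity for $\re w\leq\delta/2$ and equals $w+x'$ on $\HH_\delta$. In the coordinates $\iota_v$ and $\iota_v^*$, it defines quasiconformal maps $\vartheta$ and $\vartheta^*$ of the plane. Replacing $\psi_0$ by $(\vartheta^*)^{-1}\circ\psi_0\circ\vartheta$, we obtain~\eqref{eqn:psi} on all of $\HH_\delta$. We can also choose $\psi_1$ with $\psi_1\circ\Pi=\Pi^*$ on $\HH_\delta$.

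So the logarithmic transforms of $f$ and $g$, taken over $\Pi(\HH_\delta)$ and $\Pi^*(\HH_\delta)$, are quasiconformally equivalent on their entire domains. They are of disjoint type, since $h_a(Y)\subset\HH_\delta$. By \cite[Theorem~3.1]{Re}, two such maps are conjugate by a quasiconformal map of the plane that commutes with translation by $2\pi i$. This map descends to the required conjugacy.
\end{proof}

\section{Bounded Fatou components}\label{sec:bounded}

In this section all Fatou components of $f$ are bounded. We show that neighbouring bouquets touch, and that this leaves almost no freedom in the numbers $\tau(v)$. Two addresses $s$ and $s'$ \emph{touch} at $w$ if $w\in X_s\cap X_{s'}$.

\begin{lem}[Neighbours touch]\label{lem:touch}
For every $a\in\Z$, the real parts of the points of $X(a)\cap X(a+1)$ are unbounded. If addresses $a\,j\dots$ and $(a+1)\,j'\dots$ touch at $w$, then a bound on one of $\re w$, $|j|$ and $|j'|$ gives bounds on the other two, and on the third letters of both addresses.
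\end{lem}
\begin{proof}
Suppose that $X(a)\cap X(a+1)\cap\HH_x=\emptyset$ for some $x>x_3$. By Lemma~\ref{lem:separation}, the sets $X(b)$ and $X(b')$ are also disjoint in $\HH_x$ when $b'\geq b+2$. Indeed, a common point would lie on $X^{b+1}$ without being its endpoint. So $\bigcup_{b\leq a}X(b)$ and $\bigcup_{b>a}X(b)$ meet $\HH_x$ in disjoint relatively closed sets. By~\eqref{eqn:deep}, their union is $\Pi^{-1}(J(f))\cap\HH_x$.

As $\HH_x$ is unicoherent, some connected subset of $\HH_x\setminus\Pi^{-1}(J(f))$ separates the tails of $X^a$ and $X^{a+1}$. It meets every vertical segment in $\HH_x$ joining these tails. Its image under $\Pi$ is thus an unbounded connected subset of $F(f)$, a contradiction.

For the second claim, let $(w_n)$ and $(w_n')$ be the two lifted orbits of $w$. Then $\Pi(w_1)=\Pi(w_1')$. As $h_a(\HH_{x_1})$ and $h_{a+1}(\HH_{x_1})$ are disjoint,~\eqref{eqn:deep} shows that $w_1$ and $w_1'$ have real parts at most $x_2$. Hence $w_1=2\pi ij/m+O(1)$ and $w_1'=2\pi ij'/m+O(1)$. The claim follows from Lemma~\ref{lem:h}, as in the proof of Observation~\ref{obs:compact}.
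\end{proof}

A \emph{string} is any finite sequence of integers, possibly empty. A \emph{tree map} is a length-preserving bijection $A$ of strings of the form $A(ua)=A(u)\,(a+\tau_A(u))$. It also acts on addresses. Its \emph{sections} are the tree maps $A_u$ defined by $A(us)=A(u)A_u(s)$.

A tree map from the addresses of $f$ to those of $f$ or $g$ is \emph{admissible} if, for every $x'$, there is $x$ with the following property: all its sections, and their inverses, take pairs of addresses that touch in $\HH_x$ to pairs that touch in $\HH_{x'}$. Inverses and compositions of admissible maps are admissible. So is the addition of a multiple of $m$ to the first letter.

For every word $v$, Corollary~\ref{cor:tree} defines a tree map $B_v$ by
\[ \phi(\Gamma_{vs})=\Gamma^*_{v^*B_v(s)}. \]
This map is admissible. Indeed, suppose that $s$ and $s'$ touch at $w$, where $\re w$ is large. Then $\phi(\iota_v(w))$ is the image under $\iota^*_{v^*}$ of a point of $X^*_{B_v(s)}$ and of a point of $X^*_{B_v(s')}$. Both have large real part by Proposition~\ref{prop:large}, so they coincide. The same argument applies to sections and inverses.

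\begin{lem}[Identity principle]\label{lem:identity}
Two admissible maps from the addresses of $f$ to those of $g$ that agree on one string of length two are equal.
\end{lem}
\begin{proof}
It suffices to show that an admissible self-map $A$ that fixes a string of length two is the identity. Call a string $u$ \emph{pinned} if $\tau_A(u)=0$ and $\tau_A(ua)=0$ for some $a$. The empty string is pinned. We show that if $u$ is pinned, then so is $ub$ for every $b\in\Z$. The lemma then follows by induction.

Suppose that $\tau_A(u)=\tau_A(ua)=0$. By Lemma~\ref{lem:touch}, there are $j$ of arbitrarily large modulus for which there are touching pairs of addresses
\[ a\,j\,i\dots\qquad\text{and}\qquad(a+1)\,j'\dots. \]
Fix such a $j$. All these pairs touch far to the right, so $A_u$ takes them to touching pairs. The new pairs have the same form, with the same $j$. The values of $j'$ that occur form a finite non-empty set, and translation by $\tau_A(u(a+1))$ maps this set into itself. Hence $\tau_A(u(a+1))=0$. In the same way, the values of $i$ give $\tau_A(uaj)=0$, so $ua$ is pinned.

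By symmetry, $\tau_A(u(a-1))=0$ as well. Repeating the argument with $a\pm1$ in place of $a$, and so on, proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Apply Proposition~\ref{prop:large} to the constant lifted orbit $\xi$, which has address $000\dots$. The real parts of the $w_n^*$ are bounded. By Lemma~\ref{lem:h}\ref{h:proper} and~\ref{h:sector}, the image address is bounded too. So some pair of consecutive letters occurs in it infinitely often. That is, there are $n,k\geq1$ such that $B_{0^n}$ and $B_{0^{n+k}}$ agree on the string $00$. By Lemma~\ref{lem:identity}, they are equal.

Set $\Theta_1:=g^n\circ\phi\circ f^k$ and $\Theta_2:=g^{n+k}\circ\phi$. Let $v$ be a word of length $n+k$. Let $v'$ consist of its last $n$ letters, with the first of these reduced modulo $m$. Then $\Theta_1$ and $\Theta_2$ map $\Gamma_{vs}$ homeomorphically onto the rays with addresses $B_{v'}(s)$ and $B_v(s)$, respectively.

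Call $v$ \emph{good} if these two rays coincide for some $s$. In this case $B_{v'}$ and $B_v$ differ only by a fixed multiple of $m$ in the first letter, by Lemma~\ref{lem:identity}. So the two rays coincide for every $s$. Then $\Theta_1=\Theta_2$ at all endpoints in $J_v$, and hence on $J_v$ by Proposition~\ref{prop:rays}\ref{r:dense}. The word $0^{n+k}$ is good.

Suppose that $v$ is good and that $z\in J_v\cap J_u$, where $u\neq v$ has the same length. Finitely many rays end at $z$, by Lemma~\ref{lem:count}. The Julia sets contain no critical points, and rays lift to rays. So $\Theta_1$ and $\Theta_2$ both map the rays at $z$ bijectively to the rays at $\Theta_1(z)=\Theta_2(z)$, preserving their cyclic order around these points. The two bijections agree on one ray, and therefore on all. Hence $u$ is good.

The Fatou components are bounded and simply connected, so $J(f)$ is connected \cite{Ki}. The bouquets of level $n+k$ form a locally finite closed cover of $J(f)$. Thus every word of this length is good, which proves~\eqref{eqn:relation}.

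Now suppose that $P(f)$ and $P(g)$ are finite. We treat the Fatou components as in \cite{BLM}. They are quasidiscs \cite{BFR}, and the functions map them properly onto each other. As for postcritically finite polynomials, there are Riemann maps of the components in which all these proper maps have the form $\zeta\mapsto e^{i\theta}\zeta^d$. In these coordinates, write $\phi\colon\partial U\to\partial\phi(U)$ as $e^{it}\mapsto e^{i(t+q_U(t))}$, where $q_U$ is continuous and periodic.

By induction,~\eqref{eqn:relation} holds with $k$ replaced by any multiple $k'$. If $U$ is periodic, choose $k'$ with $f^{k'}(U)=U$, and let $d\geq2$ be the degree of $f^{k'}$ on $U$. Comparing degrees and arguments in~\eqref{eqn:relation}, we see that $q_U(dt+\theta)-d\,q_U(t)$ is constant. So the oscillation of $q_U$ equals $d$ times itself, and $q_U$ is constant. For general $U$, choose $k'$ such that $f^{k'}(U)$ is periodic. Then~\eqref{eqn:relation} shows again that $q_U$ is constant. Hence $\phi|_{\partial U}$ always extends to a conformal map $U\to\phi(U)$.

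Replacing $\phi$ by these extensions on finitely many components does not increase its maximal dilatation. In the limit we obtain a quasiconformal map $\tilde\phi$ that equals $\phi$ on $J(f)$ and is conformal on $F(f)$. Differentiating~\eqref{eqn:relation} at density points of $J(f)$, we see that the Beltrami coefficient of $\tilde\phi$ is invariant under $f^k$.

The function $f^k\in\B$ has no invariant line field on its escaping set \cite[Theorem~1.2]{Re}. By hyperbolicity, all other points of the Julia set are radial, and the radial Julia set of a transcendental entire function supports no invariant line field \cite{RvS}. So $\tilde\phi$ is conformal, and hence affine.
\end{proof}

\section{The exponential family}\label{sec:exp}

Let $f=E_\kappa$ and $g=E_{\kappa'}$ be hyperbolic. Here $m=1$, so we omit the letter $s_0$ and index bouquets by strings. We number the maps $h_a$ so that $s_1s_2\dots$ is the usual external address. That is, $\im f^{j-1}(z)\to2\pi s_j$ as $z\to\infty$ in $\Gamma_s$. By Corollary~\ref{cor:tree}, $(ua)^*=u^*(a+\tau(u))$ for all strings $u$, including the empty one.

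We recall some facts from \cite{Sc} and \cite[Section~2]{RSc}. Let $p$ be the period of the attracting cycle of $f$. The Fatou set is connected exactly when $p=1$, and these parameters form one hyperbolic component. Suppose that $p\geq2$. The Fatou component $U_1$ containing $\kappa$ has period $p$. Its preimage $U_0$ is a Fatou component that contains a left half-plane, and $f^{p-1}\colon U_1\to U_0$ is conformal.

Let $\gamma_\emptyset:=(-\infty,-R]\subset U_0$, where $R$ is large. A \emph{gap} of length $\ell\geq1$ is a sequence $\alpha=\alpha_1\dots\alpha_\ell$ with $\alpha_\ell\in\Z+\frac12$ and all other entries in $\Z$. We regard $\emptyset$ as the gap of length zero. The components of $f^{-\ell}(\gamma_\emptyset)$ are curves $\gamma_\alpha$, indexed by the gaps of length $\ell$, along which $\im f^{j-1}\to2\pi\alpha_j$. Let $U(\alpha)$ be the Fatou component containing $\gamma_\alpha$.

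There is a unique gap $\omega$ of length $p-1$ with $U(\omega)=U_1$, the \emph{intermediate address} of $f$. Schleicher \cite{Sc} proved that two parameters have the same intermediate address if and only if they belong to the same hyperbolic component.

For a gap $\alpha=u\,\alpha_\ell$, put $\alpha^*:=u^*(\alpha_\ell+\tau(u))$; also put $\emptyset^*:=\emptyset$.

\begin{lem}[Gaps are preserved]\label{lem:gaps}
If $p\geq2$, then $\phi(U(\alpha))=U^*(\alpha^*)$ for every gap $\alpha$.
\end{lem}
\begin{proof}
As $F(g)$ is disconnected, the period of $g$ is also at least two. We characterise $U(\alpha)$ in terms of bouquets.

Let $\eta\subset U_0$ be a simple curve that agrees with $\gamma_\emptyset$ near one end and with $\gamma_{0\omega}$ near the other. Its real part runs from $-\infty$ to $+\infty$, and its imaginary part is bounded. Its translates by $2\pi i\Z$ also lie in $U_0$. So every other Fatou component has bounded imaginary part, and $\im z-2\pi j$ is bounded on $J_j$, uniformly in $j$. On the other hand, $\partial U_0$ is non-empty and $2\pi i$-periodic, and so meets every $J_j$. Thus $U_0=U(\emptyset)$ is the only Fatou component whose boundary meets $J_j$ for infinitely many $j>0$.

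Now let $\alpha=u\,(k+\frac12)$ have length $\ell$. We claim that $U(\alpha)$ is the only Fatou component whose boundary meets $J_{ukj}$ for infinitely many $j>0$. Let $G$ be the domain above a translate of $\eta$, taken so high that $G\cap P(f)=\emptyset$. Then $G$ contains $J_j$ for large $j$. Also, $G\cap U_0$ is connected, since $\partial G$ is a crosscut of the simply connected domain $U_0$.

Let $\psi$ be the branch of $f^{-\ell}$ on $G$ that takes $J_j$ onto $J_{ukj}$ for large $j$. Its first factor is $z\mapsto\operatorname{Log}(z-\kappa)+2\pi ik$. So $\psi$ maps points far to the left into $U(\alpha)$, and hence $\psi(G\cap U_0)\subset U(\alpha)$. Therefore $\partial U(\alpha)$ meets $J_{ukj}$ for all large $j$. Conversely, if $\partial U$ meets infinitely many of these bouquets, then $f^\ell(U)\subset U_0$ by the first part. As $U$ meets the open set $\psi(G)$, it meets $\psi(G\cap U_0)$, and $U=U(\alpha)$.

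By Corollary~\ref{cor:tree}, these characterisations are respected by $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Maps in the same hyperbolic component have quasiconformally equivalent Julia sets, by stability. Conversely, let $\phi$ take $J(f)$ onto $J(g)$. If $p=1$, then both Fatou sets are connected and we are done. So suppose that $p\geq2$, and let $\omega'$ be the intermediate address of $g$.

The period $p$ is the least positive length of a gap $\alpha$ with $U(\alpha)=U(\emptyset)$. By Lemma~\ref{lem:gaps}, $g$ has the same period. The gaps of length $p$ with this property are exactly the gaps $j\omega$, $j\in\Z$.

Let $\beta$ be a gap of length $\ell+p$, where $\ell\geq0$. It follows that $\beta$ ends in $\omega$ if and only if $f^\ell(U(\beta))\subset U_0$. This in turn holds if and only if $U(\beta)=U(\alpha)$ for some gap $\alpha$ of length $\ell$. By Lemma~\ref{lem:gaps}, the last condition is preserved by $\phi$. Hence $(u\omega)^*$ ends in $\omega'$, for every non-empty string $u$.

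Comparing the first entries of $\omega$ and $\omega'$, we find that $\tau(u)$ equals $j:=\omega_1'-\omega_1$ for every non-empty $u$. Comparing the other entries, we then see that $\omega'$ is obtained by adding $j$ to each entry of $\omega$. This is the intermediate address of $E_{\kappa+2\pi ij}$. By Schleicher's theorem, $\kappa'$ and $\kappa+2\pi ij$ lie in the same hyperbolic component.

After adding a constant in $2\pi i\Z$ to $\phi$, we also have $\tau(\emptyset)=j$. Then $\phi$ acts on addresses by adding $j$ to every letter, which commutes with the shift. So $g\circ\phi=\phi\circ f$ at all endpoints, and hence on $J(f)$.
\end{proof}

\section*{Appendix: The role of the hypotheses}

Finite order cannot be omitted from Theorem~\ref{thm:main}. If $f$ is hyperbolic and of finite order, then $f^2$ is hyperbolic and has the same Julia set. But $f^2$ has infinitely many tracts, so it is not quasiconformally equivalent to $f$ near infinity.

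It also matters that hyperbolicity includes expansion near infinity. Fatou's function $f_1(z)=z+1+e^{-z}$ has order one and is expanding on a neighbourhood of its Julia set in $\C$, but $f_1\notin\B$ \cite[Appendix~B]{RGS}. Its Julia set is the preimage, under $z\mapsto-e^{-z}$, of that of the disjoint-type function $F_1(w)=we^{w-1}$; see \cite{Be}.

By \cite[Figure~1 and Theorem~3.1]{Re}, some quasiconformal map $\vartheta$ takes $J(F_1)$ onto the Julia set of $E(z):=2e^{z-2}$. The Fatou sets are connected and contain $0$, so we may assume that $\vartheta(0)=0$. Let $\phi$ be a lift of $\vartheta$, defined by $E(\phi(z))=\vartheta(-e^{-z})$. Then $\phi$ is quasiconformal and $\phi(J(f_1))=J(E)$. However, $f_1$ has an unbounded set of critical values and a Baker domain, so both conclusions of Theorem~\ref{thm:main} fail.

\end{document}
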